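\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{d}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
\large\textbf{SHORT PROOFS OF LOCAL CONTROLLABILITY AND OF NULL-CONTROLLABILITY OF SCATTERING SOLUTIONS FOR SEMILINEAR WAVE EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{Abstract.}
We give short proofs of two theorems of T.~Perrin on subcritical semilinear wave equations under the Geometric Control Condition. The first is local controllability around a solution whose linearized potential is analytic in time. Controllability of the free equation makes every invisible wave gain one time derivative. When the potential is analytic up to the boundary, iterating this gain reduces the required uniqueness property to elliptic unique continuation. The second theorem is null-controllability of scattering solutions. We deduce it from the first by a cut-off and the Riemann--Lebesgue lemma, with no global-in-time estimate.

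\section*{Introduction}

\paragraph{Setting and main results.}
We work in the framework of \cite{Per}. Let $(\Omega,\mathsf g)$ be a smooth Riemannian manifold of dimension $d\ge2$ of one of two kinds. Either $\Omega$ is the interior of a compact manifold, whose boundary may be empty, or $\Omega$ is the exterior of a smooth bounded, possibly empty, obstacle in $\R^d$ and $\mathsf g$ is Euclidean outside a ball. In the second case we call $\Omega$ unbounded. Fix $\beta\in\R$ such that the Dirichlet operator $A=-\Delta_{\mathsf g}+\beta$ has a positive lower bound on $L^2(\Omega)$, and set
\[
P=\partial_t^2+A,\qquad \cH=H^1_0(\Omega)\times L^2(\Omega),\qquad u[t]=(u(t),\partial_tu(t)).
\]
The nonlinearity $f\in C^2(\R,\R)$ satisfies $f(0)=f'(0)=0$ and
\begin{equation}\label{eq:f}
|f''(s)|\le C_0(1+|s|)^{\alpha-2},\qquad 1<\alpha<\tfrac{d+2}{d-2},\qquad
\alpha\le\tfrac{d-1}{d-3}\ \text{ if } d\ge5 \text{ and }\partial\Omega\ne\emptyset .
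\end{equation}
Given $a\in C^\infty(\Omega,\R)$, we study
\begin{equation}\tag{$\ast$}\label{eq:NL}
Pu=f(u)+ag,\qquad u|_{\partial\Omega}=0,
\end{equation}
with a control $g\in L^1_tL^2_x$. As usual, a solution is continuous in the energy space and lies, locally in time, in the Strichartz space that ensures uniqueness. This space is $L^\alpha_tL^{2\alpha}_x$, except in the range treated in Appendix~\ref{app:B}. Fix $T>0$ and write $I=(0,T)$.

\begin{defn}
Let $\bu$ solve \eqref{eq:NL} on $[0,T]$ with $g=0$. \emph{Local controllability around $\bu$ at time $T$} means the following. For every $y$ in some neighborhood of $\bu[0]$ in $\cH$, there is $g\in L^1(I,L^2(\Omega))$ for which the solution of \eqref{eq:NL} with $u[0]=y$ satisfies $u[T]=\bu[T]$.
\end{defn}

Generalized bicharacteristics \cite{MS}, which we call rays, are assumed to have no contact of infinite order with the boundary. A pair $(\omega,T)$ satisfies the Geometric Control Condition (GCC) if every ray meets $I\times\omega$. Our geometric hypothesis is:
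\begin{itemize}
\item[(G)] There is an open set $\omega\subset\Omega$ such that $a\ge c>0$ on $\omega$ and $(\omega,T)$ satisfies the GCC. If $\Omega$ is unbounded, $\omega$ contains $\R^d\setminus B(0,R_0)$ for some $R_0$.
\end{itemize}
We write $K=\Omega\setminus\omega$, which is a bounded set. \emph{Analytic in $t$} has its usual locally uniform meaning, the one required by the uniqueness theorem used in \cite{Per}: every point of $I\times\Omega$ has a neighborhood on which $|\partial_t^kV|\le D^{k+1}k!$ for some $D$ and all $k$.

\begin{thm}[Local controllability]\label{thm:1}
Assume \eqref{eq:f} and \textup{(G)}, and let $\bu$ solve \eqref{eq:NL} on $[0,T]$ with $g=0$. Suppose that $V=f'(\bu)$ is bounded, smooth and analytic in $t$ on $I\times\Omega$. Then local controllability around $\bu$ at time $T$ holds, with controls that vanish outside $\omega$.
\end{thm}

This is the first main theorem of \cite{Per}, without the assumption made there that $V$ and $\nabla V$ decay at infinity. The body of the article proves it under two further conditions:
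\begin{gather}
(d-3)\alpha<d, \label{eq:alpha}\\
\text{for each interval $J\Subset I$ there is $D>0$ such that }\ \sup_{J\times K}|\partial_t^kV|\le D^{k+1}k!\ \text{ for all } k\ge0. \label{eq:unif}
\end{gather}
Both are removed in the appendices, so the theorem is proved as stated.

Condition \eqref{eq:unif} says that analyticity persists up to the boundary, which is the setting of the theorem of \cite{LL} invoked in \cite{Per}. It is automatic if $\partial\Omega=\emptyset$ or if $\bu$ is stationary. Condition \eqref{eq:alpha} follows from \eqref{eq:f} if $\partial\Omega\ne\emptyset$ or $d\le6$. The proof in \cite{Per} uses the inequality $(d-3)\alpha\le d$ in every dimension and derives it from subcriticality. That derivation is valid only for $d\le6$, so Appendix~\ref{app:B} also fills a gap.

\begin{defn}
Let $\Omega$ be unbounded. Following \cite{Per}, we call $\Omega$ \emph{non-trapping} if, for each $\zeta\in C_c^\infty(\Omega)$,
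\[
\sup_{\operatorname{Im}\lambda\ne0}\ (1+|\lambda|)^{1/2}\,\|\zeta(-\Delta_{\mathsf g}+\lambda)^{-1}\zeta\|_{L^2\to L^2}<\infty .
\]
A solution $u$ of \eqref{eq:NL} with $g=0$ \emph{scatters} if it exists for all $t\ge0$ and $\|u[t]-\phi[t]\|_{\cH}\to0$ as $t\to+\infty$ for some finite-energy solution of $P\phi=0$.
\end{defn}

\begin{thm}[Null-controllability of scattering solutions]\label{thm:2}
Let $\Omega$ be unbounded and non-trapping, and assume \eqref{eq:f}, \eqref{eq:alpha} and \textup{(G)}. If the uncontrolled solution with data $y\in\cH$ scatters, then there are $T'>0$ and $g\in L^1((0,T'),L^2(\Omega))$ such that the solution of \eqref{eq:NL} with $u[0]=y$ satisfies $u[T']=0$.
\end{thm}

This contains the second main theorem of \cite{Per}. There one assumes $3\le d\le5$, with $d\ne5$ if $\partial\Omega\neq\emptyset$, and $|f''(s)|\lesssim|s|^{\alpha_0-2}+|s|^{\alpha_1-2}$ with $2<\alpha_0\le\alpha_1<\frac{d+2}{d-2}$. These conditions imply \eqref{eq:f} and \eqref{eq:alpha} with $\alpha=\alpha_1$.

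\paragraph{Consequences.}
The applications in \cite{Per}, to data near a ground state and to defocusing equations, follow unchanged. They involve only stationary reference solutions and $d\le5$, so they need neither appendix. Our proof of Theorem~\ref{thm:2} also applies to trapping domains that satisfy (G); see Remark~\ref{rem:trap}.

\paragraph{Connection with existing literature.}
Like \cite{Per}, we take the theorem of Bardos, Lebeau and Rauch \cite{BLR} and local Strichartz estimates as given. We also keep the classical plan of linearizing and treating the potential as a compact perturbation; see \cite{BLR,DO}. Applying a surjective mapping theorem on a space of trajectories is a standard device \cite{FI}.

The first simplification concerns uniqueness. In \cite{Per} it comes from propagation of singularities and the quantitative theorem of Laurent and L\'eautaud \cite{LL}, which refines the results of Tataru, Robbiano--Zuily and H\"ormander \cite{Ta,RZ,Ho}. Under \eqref{eq:unif} we replace these tools by one integration by parts and elliptic unique continuation. The closest earlier work is that of Laurent and Loyola \cite{LLo,LLo2}, which builds on \cite{HR,JL}. They show by a Galerkin method that observability propagates analyticity in time for nonlinear waves, and they pass to imaginary time to obtain analyticity in space. For uniqueness they still use \cite{Ta,RZ,Ho}. We need those results only in Appendix~\ref{app:A}, in their local qualitative form. Smoothness of $V$ alone would not suffice for the linear problem, by a counterexample of Liao, L\"u and Zhang \cite{LLZ}.

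The second simplification is that a trajectory may be modified freely inside $\omega$. This removes the separate compactness and observability arguments for unbounded domains in \cite{Per}. For Theorem~\ref{thm:2}, it also removes the $TT^*$ arguments, the Christ--Kiselev lemma, the global Strichartz estimates and the final perturbation argument. The idea of combining local energy decay with a cut-off to build controls goes back to Russell \cite{Ru}.

\paragraph{Outline of the article.}
Section~1 sets up the function space and the cut-off. Sections~2 and~3 prove Theorems~\ref{thm:1} and~\ref{thm:2}. Appendices~\ref{app:A} and~\ref{app:B} remove \eqref{eq:unif} and \eqref{eq:alpha} from the proof of Theorem~\ref{thm:1}.

\paragraph{Notation.}
$S(t)$ is the unitary group on $\cH$ associated with $P\phi=0$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on the fixed data.

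\section{Preliminaries}

\subsection{Strichartz estimates}

For a bounded interval $J=(t_1,t_2)$, let $X(J)$ be the space of $u\in C(\overline J,H^1_0)\cap C^1(\overline J,L^2)$ with $Pu\in L^1(J,L^2)$. It is a Banach space for the norm $\|u[t_1]\|_\cH+\|Pu\|_{L^1L^2}$, which controls $\sup_J\|u[t]\|_\cH$ by the energy estimate. We write $X=X(I)$.

We use the Strichartz estimates of \cite{Ka,MSS} and \cite[Corollary 1.2]{BSS}. Being local in time, they extend to unbounded $\Omega$ by finite speed of propagation. They state that $X(J)\hookrightarrow L^p(J,L^q(\Omega))$ when
\[
d\ge3,\qquad p>2,\qquad q<\infty,\qquad \tfrac1p+\tfrac dq=\tfrac d2-1 .
\]
If $\partial\Omega\neq\emptyset$, one also requires $q\le14$ for $d=3$ and $q\le\frac{2(d-1)}{d-3}$ for $d\ge4$. Under \eqref{eq:f} and \eqref{eq:alpha}, it follows that
\begin{equation}\label{eq:str}
X\hookrightarrow L^\alpha(I,L^{2\alpha}(\Omega)).
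\end{equation}
Indeed, if $(d-2)\alpha\le d$ this is the Sobolev embedding. Otherwise take $q=2\alpha$. Then \eqref{eq:alpha} gives $p>2$, and \eqref{eq:f} gives $p>\alpha$ and the bounds on $q$.

\subsection{A nonlinear estimate}

\begin{lem}\label{lem:C1}
Assume \eqref{eq:f} and \eqref{eq:alpha}. Then $f(u)\in L^1(I,L^2(\Omega))$ for $u\in X$. The map $u\mapsto f(u)|_{I\times K}$ is $C^1$ from $X$ to $L^1(I,L^2(K))$, with differential $h\mapsto f'(u)h$.
\end{lem}

\begin{proof}
The first claim follows from $|f(s)|\lesssim|s|+|s|^\alpha$ and \eqref{eq:str}. With $\kappa=\min(1,\alpha-1)$, integration of \eqref{eq:f} gives
\begin{equation}\label{eq:holder}
|f'(r)-f'(s)|\lesssim|r-s|^\kappa(1+|r|+|s|)^{\alpha-1-\kappa}.
\end{equation}
The space $E=L^\alpha(I,L^{2\alpha}(K))$ contains the constants, since $K$ is bounded. By H\"older's inequality,
\[
\|(f'(u)-f'(v))h\|_{L^1(I,L^2(K))}\lesssim\|u-v\|_E^\kappa\,(1+\|u\|_E+\|v\|_E)^{\alpha-1-\kappa}\,\|h\|_E .
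\]
Together with $f(u+h)-f(u)=\int_0^1f'(u+\sigma h)h\,d\sigma$ and \eqref{eq:str}, this proves the second claim.
\end{proof}

\subsection{Controlled trajectories}

The control can be eliminated from the problem. By Lemma~\ref{lem:C1},
\begin{equation}\label{eq:traj}
\text{if $u\in X$ and $Pu=f(u)$ on $I\times K$, then $u$ solves \eqref{eq:NL} with } g=\mathbf 1_\omega\,\frac{Pu-f(u)}{a}\in L^1L^2 .
\end{equation}

Any two states in $\cH$ are the Cauchy data at $t_1$ and $t_2$ of some element of $X(J)$: join two free waves by a partition of unity in time.

When $\Omega$ is unbounded, we enlarge $R_0$ so that $\mathsf g$ is Euclidean outside $B(0,R_0)$. We fix $\chi_0\in C_c^\infty(B(0,R_0+2))$ equal to $1$ on $B(0,R_0+1)$, and $\chi\in C_c^\infty(B(0,R_0+3))$ equal to $1$ on $B(0,R_0+2)$.

\begin{lem}\label{lem:glue}
Let $\Omega$ be unbounded and $y_1,y_2\in\cH$. If $u_1\in X(J)$ has Cauchy data $\chi y_1,\chi y_2$ at $t_1,t_2$, then some $u\in X(J)$ has Cauchy data $y_1,y_2$ and coincides with $u_1$ for $|x|<R_0+1$.
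\end{lem}

\begin{proof}
Take any $u_2\in X(J)$ with Cauchy data $y_1,y_2$, and set $u=\chi_0u_1+(1-\chi_0)u_2$. The commutator $[P,\chi_0]$ has order one, so $u\in X(J)$. Since $\chi_0\chi=\chi_0$, the Cauchy data of $u$ are $y_1,y_2$.
\end{proof}

Only $\chi_0u_1$ enters this formula. Hence $u_1$ may be defined on any manifold that agrees with $\Omega$ in $B(0,R_0+3)$.

\section{Local controllability around a trajectory}

Assume (G). For a bounded potential $W$, define
\[
L_W:X(J)\to\cH\times\cH\times L^1(J,L^2(K)),\qquad L_Wh=\big(h[t_1],\,h[t_2],\,(Ph-Wh)|_{J\times K}\big).
\]

\subsection{The free equation}

We use the theorem of Bardos, Lebeau and Rauch in the following form (\cite{BLR}; see also \cite{LRLT}). \emph{On a compact manifold, if every ray meets $J\times\omega$, then any two states in $\cH$ are the Cauchy data at $t_1$ and $t_2$ of some $h\in X(J)$ such that $Ph$ is square integrable and vanishes outside $\omega$.}

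\begin{lem}\label{lem:free}
There is $\eta>0$ such that $L_0$ is onto for every interval $J$ with $(\eta,T-\eta)\subset J\subset I$.
\end{lem}

\begin{proof}
Suppose first that $\overline\Omega$ is compact. The unit-speed rays form a compact set and their flow is continuous \cite{MS}. So there is $\eta>0$ such that all of them meet $(\eta,T-\eta)\times\omega$. Given $(y_1,y_2,F)$, solve $Pw=\mathbf 1_KF$ with $w[t_1]=0$. The theorem above gives $h$ with data $y_1$ and $y_2-w[t_2]$ and with $Ph=0$ on $J\times K$. Then $L_0(w+h)=(y_1,y_2,F)$.

If $\Omega$ is unbounded, identify the opposite faces of $\overline\Omega\cap[-R_0-4,R_0+4]^d$. This gives a compact manifold $M$ with the same boundary as $\Omega$. A ray of $M$ that avoids $\omega$ during $I$ stays in $B(0,R_0)$ during $I$, so it is a ray of $\Omega$. Hence the GCC holds in $M$. Solve $L_0u_1=(\chi y_1,\chi y_2,F)$ on $M$ and apply Lemma~\ref{lem:glue}.
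\end{proof}

\begin{lem}[Gain of a derivative]\label{lem:gain}
For $J$ as in Lemma~\ref{lem:free}, there is $C>0$ such that every $w\in C^\infty(\overline J,D(A))$ vanishing on $J\times\omega$ satisfies
\[
\|\partial_tw\|_{L^2(J\times\Omega)}\le C\|Pw\|_{L^2(J\times\Omega)} .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free} and the open mapping theorem, there is $h\in X(J)$ with $L_0h=(0,0,\partial_tw)$ and $\|h\|_{X(J)}\lesssim\|\partial_tw\|_{L^2}$. The function $\partial_tw$ vanishes on $\omega$, and $h$ has zero Cauchy data at both ends. Therefore, integrating over $J\times\Omega$,
\[
\|\partial_tw\|_{L^2}^2=\iint\partial_tw\;Ph=\iint(\partial_tPw)\,h=-\iint Pw\;\partial_th\lesssim\|Pw\|_{L^2}\|\partial_tw\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Exact controllability for the linearized equation}

\begin{prop}\label{prop:lin}
If $V$ is bounded and satisfies \eqref{eq:unif}, then $L_V$ is onto for $J=I$.
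\end{prop}

\begin{proof}
\textbf{Step 1: duality.}
Since $X\hookrightarrow H^1(I\times\Omega)$ and $K$ is bounded, $L_V-L_0$ is compact by Rellich's theorem. A compact perturbation of a surjective operator has closed range \cite[Theorem IV.5.26]{Kato}. So it suffices to show that any functional annihilating the range of $L_V$ is zero.

Such a functional consists of $\ell_0,\ell_T\in\cH'$ and $v\in L^\infty(I,L^2(K))$, which we extend by zero to $\omega$. They satisfy
\[
\ell_0(h[0])+\ell_T(h[T])+\iint_{I\times\Omega}v\,(Ph-Vh)=0,\qquad h\in X .
\]
It is enough to prove that $v=0$, because $h[0]$ and $h[T]$ are arbitrary. Taking $h=\theta(t)e(x)$ with $\theta\in C_c^\infty(I)$ gives
\begin{equation}\label{eq:weak}
\partial_t^2\langle v,e\rangle+\langle v,Ae\rangle=\langle Vv,e\rangle\quad\text{in }\mathcal D'(I),\qquad e\in D(A).
\end{equation}

\textbf{Step 2: regularity in time.}
Let $J\Subset I$ be as in Lemma~\ref{lem:free}; such intervals exhaust $I$. Let a subscript $\eps$ denote mollification in time. By \eqref{eq:weak} and the self-adjointness of $A$, we have $v_\eps\in C^\infty(\overline J,D(A))$ and $Pv_\eps=(Vv)_\eps$ for small $\eps$. Also $v_\eps=0$ on $J\times\omega$.

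Suppose that $v\in H^k_{\mathrm{loc}}(I,L^2)$, which is true for $k=0$. Then $Vv\in H^k_{\mathrm{loc}}(I,L^2)$. Applying Lemma~\ref{lem:gain} to $\partial_t^kv_\eps$ and letting $\eps\to0$, we get
\begin{equation}\label{eq:iter}
\|\partial_t^{k+1}v\|_{L^2(J\times\Omega)}\le C\|\partial_t^k(Vv)\|_{L^2(J\times\Omega)} .
\end{equation}
Thus $v\in H^{k+1}_{\mathrm{loc}}(I,L^2)$. By induction \eqref{eq:iter} holds for every $k$, with the same $J$ on both sides and with $C$ independent of $k$.

\textbf{Step 3: analyticity in time.}
Set $m_k=\|\partial_t^kv\|_{L^2(J\times\Omega)}/k!$. The Leibniz rule, \eqref{eq:unif} and \eqref{eq:iter} give
\[
m_{k+1}\le C\sum_{j=0}^kD^{j+1}m_{k-j}.
\]
By induction and summation of a geometric series, $m_k\le m_0\big((C+1)D\big)^k$. Hence $v:J\to L^2(\Omega)$ is real analytic.

\textbf{Step 4: imaginary time.}
Fix $t_0\in J$. On a complex disc $|z-t_0|<\rho$, the functions $v$ and $\mathbf 1_KV$ extend holomorphically, with values in $L^2(\Omega)$ and $L^\infty(\Omega)$ respectively. We may assume that the second extension is bounded. The identity \eqref{eq:weak} and the vanishing of $v$ on $\omega$ persist on this disc. So $w(s,x)=v(t_0+is,x)$ vanishes on $(-\rho,\rho)\times\omega$ and solves
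\[
(\partial_s^2+\Delta_{\mathsf g})w=\big(\beta-\mathbf 1_KV(t_0+is)\big)w\qquad\text{in }(-\rho,\rho)\times\Omega .
\]
In particular $w\in H^2_{\mathrm{loc}}$. Recall elliptic unique continuation \cite{Ar}: on a connected Riemannian manifold, an $H^2_{\mathrm{loc}}$ function with $|\Delta w|\lesssim|w|$ that vanishes on a nonempty open set is zero. By the GCC, $\omega$ meets every component of $\Omega$. Hence $w=0$ and $v(t_0)=0$. As $J$ and $t_0$ were arbitrary, $v=0$.
\end{proof}

\subsection{Local controllability for the nonlinear equation}

\begin{proof}[Proof of Theorem~\ref{thm:1} under \eqref{eq:alpha} and \eqref{eq:unif}]
We have $\bu\in X$, since $|f(\bu)|\lesssim|\bu|+|\bu|^\alpha\in L^1L^2$. By Lemma~\ref{lem:C1}, the map
\[
\Phi:X\to\cH\times\cH\times L^1(I,L^2(K)),\qquad \Phi(u)=\big(u[0],\,u[T],\,(Pu-f(u))|_{I\times K}\big),
\]
is $C^1$. Its differential at $\bu$ is $L_V$, which is onto by Proposition~\ref{prop:lin}. Graves' theorem \cite{Gr} states that if a $C^1$ map between Banach spaces has a surjective differential at a point, then its image contains a neighborhood of the image of that point. Here $\Phi(\bu)=(\bu[0],\bu[T],0)$. So for $y$ close to $\bu[0]$ there is $u\in X$ with $\Phi(u)=(y,\bu[T],0)$, and \eqref{eq:traj} provides the control.
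\end{proof}

\section{Null-controllability of scattering solutions}

\subsection{Local energy decay}

A qualitative statement is all that we need.

\begin{lem}\label{lem:decay}
If $\Omega$ is non-trapping, then $\|\chi S(t)y\|_\cH\to0$ as $t\to+\infty$, for every $y\in\cH$.
\end{lem}

\begin{proof}
Let $e\in C_c^\infty(\Omega)$, and take $\zeta=1$ on its support in the definition of non-trapping. Then $\langle(A-\lambda)^{-1}e,e\rangle$ is bounded for $\operatorname{Im}\lambda\neq0$. Thus the spectral measure of $e$ has a bounded Poisson integral, and so it is absolutely continuous. Such $e$ are dense, so $A$ has purely absolutely continuous spectrum. By the Riemann--Lebesgue lemma, $S(t)y\rightharpoonup0$ in $\cH$.

If $y\in D(A)\times H^1_0$, its orbit is bounded in that space. Multiplication by $\chi$ is compact from that space to $\cH$, by elliptic regularity and Rellich's theorem. Hence $\chi S(t)y\to0$ in norm. The general case follows by density, since $S(t)$ is unitary.
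\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

Apply Theorem~\ref{thm:1} to $\bu=0$. Here $V=0$, so Lemma~\ref{lem:free} can be used in place of Proposition~\ref{prop:lin}. We obtain $\delta>0$ such that every state of norm less than $\delta$ is steered to $0$ in time $T$ by a control vanishing on $K$.

Let $u$ be the scattering solution with data $y$. By Lemma~\ref{lem:decay}, there is $t_0>0$ such that $y_1=u[t_0]$ satisfies $\|\chi y_1\|_\cH<\delta$. So there is $u_1\in X$ with
\[
u_1[0]=\chi y_1,\qquad u_1[T]=0,\qquad Pu_1=f(u_1)\ \text{ on } I\times K .
\]
Lemma~\ref{lem:glue} gives $\tilde u\in X$ with $\tilde u[0]=y_1$ and $\tilde u[T]=0$, equal to $u_1$ near $K$. By \eqref{eq:traj}, $\tilde u$ solves \eqref{eq:NL} for some control $g$. Using no control on $(0,t_0)$ and $g(\cdot-t_0)$ on $(t_0,t_0+T)$ steers $y$ to $0$. \qed

\begin{rem}\label{rem:trap}
The proof uses only that $\liminf_{t\to+\infty}\|\chi u[t]\|_\cH<\delta$. If $\Omega$ is unbounded and connected, then $A$ has no eigenvalue, by Rellich's uniqueness theorem for the Helmholtz equation and elliptic unique continuation. The RAGE theorem \cite[Theorem XI.115]{RS} then shows that the time averages of $\|\chi S(t)y\|^2_\cH$ tend to zero. So Theorem~\ref{thm:2} remains true with ``non-trapping'' replaced by ``connected''.
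\end{rem}

\appendix

\section{Potentials that are analytic only in the interior}\label{app:A}

We prove Proposition~\ref{prop:lin} for the potentials of Theorem~\ref{thm:1}, without \eqref{eq:unif}. This is needed only if $\partial\Omega\ne\emptyset$. In that case \eqref{eq:alpha} holds, and the rest of Section~2 is unchanged.

We use the local theorem of \cite{Ta,RZ,Ho}; see \cite[Section 1.2]{LL}. \emph{Let $v\in H^1_{\mathrm{loc}}$ solve $Pv=Vv$ near a point $z_0\in I\times\Omega$, with $V$ smooth and analytic in $t$. Let $\psi$ be smooth near $z_0$, with $|\partial_t\psi|\ne|\nabla_x\psi|$ at $z_0$. If $v=0$ on $\{\psi<\psi(z_0)\}$ near $z_0$, then $v=0$ near $z_0$.} The sweeping argument below is classical.

Step 1, and the case $k=0$ of Step 2, use only the boundedness of $V$. They give $v\in H^1_{\mathrm{loc}}(I,L^2)$. For $\theta\in C_c^\infty(I)$ we then have $P(\theta v)\in L^2(I\times\Omega)$, so the mollifications $(\theta v)_\eps$ converge in $X$. Hence $v\in C(I,H^1_0)\cap C^1(I,L^2)$. Let $\Sigma$ be the support of $v$ in $I\times\Omega$.

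Let $(\tau,x')\in\Sigma$, and let $r=\dist(x,x')$ be smaller than the injectivity radius of $\Omega$ at $x$, with $[\tau-r,\tau+r]\subset I$. We claim that $\Sigma$ meets $[\tau-r,\tau+r]\times\{x\}$. If not, then for small $\eps>0$ it also misses $[\tau-r-\eps,\tau+r+\eps]\times\{x\}$. Set
\[
\psi(t,\xi)=\dist(x,\xi)+\sqrt{\eps^2+(t-\tau)^2}.
\]
The set $\{\psi\le r+\eps\}$ is compact in $I\times\Omega$ and contains $(\tau,x')$. So $\psi$ attains its minimum over $\Sigma$ at a point with $0<\dist(x,\xi)\le r$. There $\psi$ is smooth and $|\partial_t\psi|<1=|\nabla\psi|$. This contradicts the local theorem and proves the claim.

Now let $x'\in\Omega$. A ray passing through $x'$ at time $T/2$ meets $I\times\omega$. Hence $x'$ is joined to $\omega$ by a path of length less than $T/2$, which we may push slightly off the boundary. If $(T/2,x')$ were in $\Sigma$, applying the claim along a fine subdivision of this path would give a point of $\Sigma$ in $I\times\omega$. This is impossible. Therefore $v[T/2]=0$, and the energy estimate and Gronwall's lemma give $v=0$. \qed

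\section{High dimensions without boundary}\label{app:B}

We prove Theorem~\ref{thm:1} when \eqref{eq:alpha} fails. Then $d\ge7$, $\alpha<2$ and $\partial\Omega=\emptyset$, so \eqref{eq:unif} holds. Since \eqref{eq:str} is not available, we contract in a weaker norm, as is customary in the Cauchy theory for this range \cite{GV}. Increasing $\alpha$ if necessary, we may assume that
\[
q:=\tfrac{2(d+1)}{d-1}\ <\ p:=\tfrac{(d+1)(\alpha-1)}2\ <\ q^*:=\tfrac{2(d+1)}{d-2}.
\]
Note that $\frac1{q'}=\frac1q+\frac{\alpha-1}p=\frac12+\frac1{d+1}$. Set $\cH_0=H^{1/2}\times H^{-1/2}$ and $\cH_1=\cH$. On $I\times\Omega$, define
\begin{align*}
\|h\|_{Z_0}&=\|h[\cdot]\|_{L^\infty\cH_0}+\|h\|_{L^q_{t,x}}, & Y_0&=L^1H^{-1/2}+L^{q'}_{t,x},\\
\|h\|_{Z_1}&=\|h[\cdot]\|_{L^\infty\cH_1}+\|h\|_{L^qB^{1/2}_{q,2}}+\|h\|_{L^{q^*}_{t,x}}, & Y_1&=L^1L^2+L^{q'}B^{1/2}_{q',2}.
\end{align*}
The Strichartz estimates \cite{Ka,MSS} read
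\[
\|h\|_{Z_j}\lesssim\|h[T]\|_{\cH_j}+\|Ph\|_{Y_j},\qquad j=0,1,
\]
and $h[\cdot]$ is continuous in $\cH_j$ when the right side is finite. In this range solutions, including $\bu$, are taken in $Z_1$. They are unique there, by the estimate for $j=0$ and H\"older's inequality on short intervals.

\paragraph{Step 1: one control for two norms.}
This step is the regularity argument of \cite{DL,EZ}. By the compactness argument in Lemma~\ref{lem:free}, (G) still holds for some $J\Subset I$ and some $\omega'$ with $\overline{\omega'}\subset\omega$. Take $\theta\in C_c^\infty(I,[0,1])$ equal to $1$ on $J$. Take $b\in C^\infty(\Omega,[0,1])$ supported in $\omega$ and equal to $1$ on $\omega'$. Let $\Pi(y^0,y^1)=(0,by^1)$ and
\[
\Lambda=\int_\R\theta(t)\,S(-t)\,\Pi\, S(t)\,dt .
\]
The proof of Lemma~\ref{lem:free} gives controllability with controls in $L^2(J\times\omega')$. By duality, the self-adjoint operator $\Lambda$ is coercive on $\cH$.

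The operator $S(\sigma)\Lambda S(-\sigma)$ is obtained by replacing $\theta$ with $\theta(\cdot+\sigma)$. It is therefore norm-differentiable in $\sigma$, and so is its inverse $S(\sigma)\Lambda^{-1}S(-\sigma)$. Hence $\Lambda^{-1}$ is bounded on $H^2\times H^1$, the domain of the generator. By duality it is bounded on $L^2\times H^{-1}$, and by interpolation on $\cH_0$.

Define $Gy$ by $(0,Gy(t))=-\theta(t)\Pi S(t)\Lambda^{-1}y$. By Duhamel's formula, this source steers $y$ to $0$ for the free equation. It vanishes on $K$ and satisfies $\|Gy\|_{Y_j}\lesssim\|y\|_{\cH_j}$ for $j=0,1$.

\paragraph{Step 2: the linearized equation.}
Lemma~\ref{lem:free} and Proposition~\ref{prop:lin} hold, with the same proofs, when $L^1_t$ is replaced by $L^2_t$ in the domain and target of $L_W$. These spaces are then Hilbert spaces, so $L_V$ has a bounded linear right inverse $R$. Given $y\in\cH$ and $F\in Y_1$, let $\Gamma(y,F)=h_1+h_2+h_3$, where
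\[
Ph_1=F,\quad h_1[T]=0;\qquad Ph_2=G(y-h_1[0]),\quad h_2[T]=0;\qquad h_3=R\big(0,0,V(h_1+h_2)|_{I\times K}\big).
\]
Then $h=\Gamma(y,F)$ has Cauchy data $y$ and $0$ at times $0$ and $T$. The function $Ph-Vh-F$ is square integrable and vanishes on $I\times K$. The map $\Gamma$ is linear, and $\|h_3\|_{Z_1}\lesssim\|h_1+h_2\|_{L^2_{t,x}}$. Therefore
\begin{equation}\label{eq:two}
\|\Gamma(y,F)\|_{Z_j}\lesssim\|y\|_{\cH_j}+\|F\|_{Y_j},\qquad j=0,1 .
\end{equation}

\paragraph{Step 3: nonlinear estimates.}
Write $Q(h)=f(\bu+h)-f(\bu)$ and $N(h)=Q(h)-Vh$. Here \eqref{eq:holder} reads $|f'(r)-f'(s)|\lesssim|r-s|^{\alpha-1}$. So H\"older's inequality gives
\begin{equation}\label{eq:N0}
\|N(h)-N(\tilde h)\|_{Y_0}\lesssim\big(\|h\|_{L^p_{t,x}}+\|\tilde h\|_{L^p_{t,x}}\big)^{\alpha-1}\|h-\tilde h\|_{Z_0}.
\end{equation}
Let $\delta$ denote the difference between the values at two points $x$ and $x'$ at the same time. Varying first $h$ and then $\bu$, we find
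\[
|Q(h)|\lesssim|V||h|+|h|^\alpha,\qquad
|\delta Q(h)|\lesssim|V(x)||\delta h|+\big(|h(x)|+|h(x')|\big)^{\alpha-1}\big(|\delta\bu|+|\delta h|\big).
\]
The potential $V$ is bounded, and $|V|\lesssim|\bu|$ because $f''$ is bounded. Hence $V\in L^\infty_tL^{d+1}_x$. We now use the finite-difference description of $B^{1/2}_{r,2}$, in charts if $\Omega$ is compact. With H\"older's inequality it gives
\[
\|Q(h)\|_{L^{q'}B^{1/2}_{q',2}}\lesssim\|h\|_{L^\infty H^{1/2}}+\|h\|_{L^p_{t,x}}^{\alpha-1}\big(\|\bu\|_{Z_1}+\|h\|_{Z_1}\big).
\]
Since $\|Vh\|_{L^1L^2}\lesssim\|h\|_{Z_0}$, it follows that
\begin{equation}\label{eq:N1}
\|N(h)\|_{Y_1}\lesssim\|h\|_{Z_0}+\|h\|_{L^p_{t,x}}^{\alpha-1}\big(1+\|h\|_{Z_1}\big).
\end{equation}

\paragraph{Step 4: conclusion.}
The set $\mathcal B=\{h:\|h\|_{Z_1}\le1,\ \|h\|_{Z_0}\le r\}$ is complete for the $Z_0$ distance, by weak-$*$ lower semicontinuity. Interpolation between $L^q$ and $L^{q^*}$ gives $\|h\|_{L^p_{t,x}}^{\alpha-1}\le r^\mu$ on $\mathcal B$, for some $\mu>0$.

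Let $\Psi(h)=\Gamma(y-\bu[0],N(h))$ and $\eps=\|y-\bu[0]\|_\cH$. By \eqref{eq:two}, \eqref{eq:N0} and \eqref{eq:N1}, for $h,\tilde h\in\mathcal B$,
\[
\|\Psi(h)\|_{Z_1}\lesssim\eps+r+r^\mu,\qquad
\|\Psi(h)\|_{Z_0}\lesssim\eps+r^{1+\mu},\qquad
\|\Psi(h)-\Psi(\tilde h)\|_{Z_0}\lesssim r^\mu\|h-\tilde h\|_{Z_0}.
\]
Choose $r$ small, and then $\eps$ small compared with $r$. Then $\Psi$ is a contraction of $\mathcal B$. If $h$ is its fixed point, then $u=\bu+h$ satisfies $u[0]=y$ and $u[T]=\bu[T]$. Moreover $Pu-f(u)$ is square integrable and vanishes on $I\times K$. The formula for $g$ in \eqref{eq:traj} gives the required control. \qed

\end{document}
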